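\documentclass[amsmath,amssymb,nofootinbib,aps]{revtex4}

\begin{document}

\title{Analytic bounds on the model dependence of black hole air showers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of a few models have suggested that air showers from TeV-scale
black holes are insensitive to the details of black hole formation and decay.
We prove a quantitative form of this statement for continuous families of
models and for arbitrary detectors. For independent thermal emission with given
greybody factors, the history of the black hole enters the events only through
the radiated entropy and the mean laboratory temperature, up to a small
relative entropy. For Planck spectra and $n$ extra dimensions, the latter is
below $5.5/(n+2)^4$ per quantum, and the fourth power is optimal. If $n=6$ and
these two quantities are matched, no experiment can separate a remnant from
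complete evaporation at 5\% error with fewer than 1900 quanta. For phase space
decays the corresponding degeneracy is exact. We also derive sharp bounds on
mean observables. At given multiplicity, composition and visible energy, the
shower depth varies by less than 7 g~cm$^{-2}$ and the muon number by less than
2.5\%. The multiplicity itself remains observable through the muons. Finally,
we bound the probability of a tau ``double bang'' for all isotropic decays and
find that this signature is rare, but not necessarily faint.
\end{abstract}

\maketitle

\section{Introduction}
Large extra dimensions were proposed in the late 90's as a way of lowering the
fundamental gravitational scale $M_\star$ to the TeV range \cite{ADD}. It was
soon realized that collisions above this scale would form black holes (BHs)
\cite{BHprod}, which would promptly evaporate into standard model (SM) quanta
\cite{Hawking}. Collider searches now exclude semiclassical BHs lighter than
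8.4--11.4 TeV, depending on the model \cite{CMS}. A neutrino of $10^{19}$ eV,
however, strikes an atmospheric nucleon with a center of mass (c.m.) energy of
about 140 TeV. Deeply penetrating air showers thus give access to larger masses
\cite{UHECR,AACO}.

What such showers could reveal about the BH was investigated by Ahn and
Cavagli\`a \cite{AC}. These authors simulated a benchmark model and nine
variations, with 50 showers each. They found similar depths of shower maximum
and concluded that the models cannot be separated in practice. They also found
that the $\tau$ ``double bang'' proposed in Ref.~\cite{Cardoso} is too weak to
be seen. Later simulations showed that BH showers resemble those of heavy
nuclei \cite{JhoPark} and classified BH events in neutrino telescopes
\cite{MSV}. On the analytic side, the depth and muon content of ordinary
showers have been related to moments of the energy spectrum of the first
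interaction \cite{Kheyn,CazonX,CazonMu}. The relative entropy has been used to
compare tunneling probabilities with and without quantum corrections
\cite{Pourhassan}, though not in connection with air showers.

The evidence for model independence therefore rests on finitely many models and
on chosen observables. It does not exclude that another model, a better
observable or a better detector would give a different answer. We know of no
earlier bound that addresses these possibilities.

This paper has three aims. The first is to find the full range of the mean
shower observables over continuous families of BH models. The second, and main,
aim is to bound the information on BH evolution that \emph{any} detector can
extract, including the information carried by fluctuations and correlations.
The third is to bound the double bang probability without assuming a $\tau$
spectrum.

We will show that the temperature history of the BH is hidden even from an
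ideal detector, unless the number of observed quanta is of order $(n+2)^4$,
where $n$ is the number of extra dimensions. We will also find an exception to
the conclusion of Ref.~\cite{AC}: The radiated entropy changes the showers in a
way that is almost independent of the model. All results are analytic, and no
simulation is used.

\section{Basics of BH formation and evolution}
This section defines the models to be compared. All SM quanta are treated as
massless.

\subsection{BH formation and laboratory kinematics \label{kin}}
Formation produces a BH with mass $M$ and laboratory energy $\gamma M$. The
black disk and trapped-surface models \cite{Yoshino} differ in the distribution
of $(M,\gamma)$, which we leave arbitrary. Since $\gamma\gg1$, a quantum with
energy $\omega$ and polar angle $\vartheta$ in the initial rest frame of the BH
has laboratory energy
\begin{equation}
E=2\gamma\,\omega\,U\,,\qquad U=\frac{1+\cos\vartheta}{2}\,.
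\label{lab}
\end{equation}
If the decay is isotropic, $U$ is uniform in $[0,1]$ and independent of
$\omega$. This is true whatever the recoil and the correlations between quanta.

In Ref.~\cite{AC} model independence was attributed to the small fraction of
c.m.\ energy trapped in the BH. This cannot be the reason. The spectator
partons carry a fraction of the four-momentum of a nucleon at rest, so their
laboratory energy is of order 1 GeV. Apart from losses at formation, the BH
carries the whole neutrino energy $E_\nu$, as is also found in
Refs.~\cite{Cardoso,MSV}.

\subsection{BH evaporation \label{thermal}}
We call a model \emph{thermal} if it has the following properties:
\begin{enumerate}
\item The entropy $S$ decreases to a final value $S_f$, by a total amount
$\Delta S$, along a temperature history $T(S)$;
\item The quanta are emitted isotropically as a Poisson process, and recoil is
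neglected;
\item For each species $a$, the ratio $x=\omega/T$ has a fixed probability
density $s_a(x)$, and the mean number of quanta is $dN_a=c_a|dS|$ with constant
$c_a$.
\end{enumerate}
The last relation follows from $dM=TdS$ when each species takes a fixed share
of the power. Greybody factors are contained in $s_a$ and $c_a$. If they are
thermally averaged, they affect only $c_a$, and $s_a\propto x^2/(e^x\pm1)$ is a
Planck spectrum.

The history is arbitrary, except for a limit on the rate of heating:
\begin{equation}
0\leq-\frac{d\ln T}{d\ln(S-S_f)}\leq\frac1\lambda\,.
\label{heating}
\end{equation}
Values of $\lambda$ are listed in Table~\ref{models}. Hawking's law
$T\propto S^{-1/(n+2)}$ with $S_f=0$ saturates Eq.~(\ref{heating}) for
$\lambda=n+2$. Stopping at $S_f>0$ multiplies the derivative by $(S-S_f)/S<1$,
and capping the temperature sets it to zero.

A minimum length gives $T\propto R-\sqrt{R^2-R_0^2}$, where
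$R\propto M^{1/(n+1)}$ is the horizon radius and $R_0$ its minimum
\cite{CavDas}. With $R=R_0\cosh w$ we have $T\propto e^{-w}$ and
$dS=\rho\,dw$, where $\rho\propto e^w\cosh^nw\,\sinh w$. Then
\begin{equation}
\rho'/\rho=1+n\tanh w+\coth w\geq1+2\sqrt n\,.
\end{equation}
Integration gives $(S-S_f)/\rho\leq1/(1+2\sqrt n)$, which is
Eq.~(\ref{heating}).

\begin{table}[ht]
\begin{tabular}{|l||c|}
\hline
~Model & $\lambda$\\
\hline
~Complete Hawking evaporation & $n+2$\\
~Remnant of any mass & $n+2$\\
~Limiting temperature & $n+2$\\
~Constant temperature & any\\
~Minimum length of any size~ & ~$1+2\sqrt n$~\\
\hline
\end{tabular}
\caption{Values of $\lambda$ for which Eq.~(\ref{heating}) holds. Any smaller
value is also allowed. The choice $\lambda=5$ covers $n\geq3$ in the first four
rows and $n\geq4$ in the last.}
\label{models}
\end{table}

For a randomly chosen quantum, $S-S_f$ is uniform in $[0,\Delta S]$. Therefore
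the variable
\begin{equation}
\xi=\frac1\lambda\ln\frac{\Delta S}{S-S_f}
\end{equation}
has density $\lambda e^{-\lambda\xi}$ for $\xi\geq0$. Equations (\ref{lab}) and
(\ref{heating}) become
\begin{equation}
E=\Theta\,e^{t(\xi)}\,x\,U\,,\qquad 0\leq\frac{dt}{d\xi}\leq1\,,
\label{product}
\end{equation}
where $t=\ln T-\langle\ln T\rangle$, and $\xi$, $x$, $U$ are independent. We
call $\Theta=2\gamma\exp\langle\ln T\rangle$ the mean laboratory temperature.

\subsection{Non-thermal decay \label{phasespace}}
Near the Planck mass the multiplicity is low and momentum conservation is
essential. We then consider \emph{phase space} models. In these models the
squared amplitude depends on the momenta of the $N\geq2$ visible quanta only
through their sum. Its dependence on everything else is arbitrary. An example
is a decay with constant amplitude that also produces neutrinos, gravitons and
a massive remnant.

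\section{Basics of neutrino air showers \label{showers}}
The quanta are collinear in the laboratory. We adopt the usual superposition
hypothesis: Each quantum starts an independent subshower, whose probability
distribution is fixed by its species and energy, the shower axis and the
interaction depth $X_0$. This distribution is otherwise arbitrary. The
hypothesis neglects color connections between jets and the logarithmic
dependence of fragmentation on the rest frame energy. We will remove it from
the main bound in Sect.~\ref{constant}.

An observable is additive if it is a sum over subshowers. Examples are the
energy deposit at depth $X$ and the number of muons. We write the mean
contribution of one quantum as $E\,\phi_a(\ln E)$.

To convert general bounds into depths and muon numbers we use two standard
parametrizations. The mean longitudinal profile has a fixed shape and moves
logarithmically with energy,
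\begin{equation}
\phi_a\propto G\!\left(X-X_0-D_a\ln\frac{E}{E_{0a}}\right),\qquad
G(Y)=\left(1+\frac{\eta Y}{L}\right)^{1/\eta^2}e^{-Y/(\eta L)}\,.
\label{profile}
\end{equation}
Here $E_{0a}$ is a constant, $L\simeq230$ g~cm$^{-2}$ and $\eta\simeq0.25$
\cite{USP}. The elongation rate $D_a$ is about 25 g~cm$^{-2}$ for hadronic
showers and 37 g~cm$^{-2}$ for electromagnetic showers \cite{Matthews}.
Equation (\ref{profile}) ignores the slow growth of $L$ with energy and the
Landau-Pomeranchuk-Migdal effect. The mean muon number of a hadronic subshower
is $A_aE^\beta$, with $\beta\simeq0.9$ \cite{AugerMu}.

\section{Analytic results: BH air showers in fluorescence detectors
\label{fluo}}
The mean BH shower is fixed, with small error, by two numbers per species. Let
$N_a$ and $W_a$ be the mean number and the mean total laboratory energy of the
quanta of species $a$. Let $\ln E_a^*$ and $V_a$ be the mean and variance of
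$\ln E$ when each quantum is weighted by its energy. The mean of an additive
observable $\mathcal O$ is the sum over species of $W_a$ times the weighted
mean of $\phi_a$. In the Taylor expansion of $\phi_a$ about $\ln E_a^*$, the
linear term averages to zero. Thus, for any decay model,
\begin{equation}
\Big|\langle\mathcal O\rangle-\sum_aW_a\,\phi_a(\ln E_a^*)\Big|
\leq\frac12\sum_aW_a\,V_a\,\sup|\phi_a''|\,.
\label{taylor}
\end{equation}
The role of the energy-weighted logarithm is known from proton showers
\cite{Kheyn,CazonX}. What is special to BHs is that $V_a$ and $E_a^*$ obey
sharp bounds.

Fix the species and the initial BH, and define $K(q)=\ln\langle E^q\rangle$,
where the average is over quanta. Suppose that $h(x)=s(x)/x$ is log-concave.
Then every thermal model with $\lambda>1$ satisfies
\begin{equation}
\frac{1}{(1+q)^2}\leq K''(q)\leq\psi'(1+q)+\frac{1}{(\lambda-q)^2}\,,
\qquad0\leq q\leq1\,,
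\label{Kbound}
\end{equation}
where $\psi$ is the digamma function. Planck spectra meet the condition on $h$.
Indeed, $(\ln h)''$ equals $-x^{-2}-[2\cosh(x/2)]^{-2}$ for fermions and
$-x^{-2}+[2\sinh(x/2)]^{-2}$ for bosons, and both are negative. The condition
survives multiplication by any log-concave absorption cross section. We have
not checked it for numerically computed greybody factors.

To prove Eq.~(\ref{Kbound}), note that $K''(q)$ is the variance of $\ln E$ with
weight $E^q$. This weight preserves the independence of the factors in
Eq.~(\ref{product}), so three variances add:
\begin{enumerate}
\item The variable $-\ln U$ is exponential with rate $1+q$. Its variance is
$(1+q)^{-2}$, which gives the lower bound.

\item The density of $x$ is proportional to $x^{q+1}h(x)$. Compare it with the
density proportional to $x^{q+1}e^{-bx}$, for which the variance of $\ln x$ is
$\psi'(2+q)$. Choose $b$ so that the means of $\ln x$ agree. Unless the two
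densities coincide, they must cross at least twice. The logarithm of their
ratio is concave. Hence their difference is positive in an interval
$(x_1,x_2)$ and negative outside. Its integral against $\ln(x/x_1)\ln(x/x_2)$
is therefore negative, and this integral is the difference of the variances.
(This is the crossing argument of Ref.~\cite{Karlin}.) Thus
${\rm Var}(\ln x)\leq\psi'(2+q)$.

\item The density of $\xi$ is proportional to $e^{qt-\lambda\xi}$, whose
logarithmic derivative is at most $-(\lambda-q)$. If $Q(\xi)$ is the
probability of exceeding $\xi$, it follows that $-Q'\geq(\lambda-q)Q$. The
variable $\hat\xi=-\ln Q/(\lambda-q)$ is exponential with rate $\lambda-q$, and
$0\leq dt/d\hat\xi\leq1$. A map that contracts distances cannot increase the
variance. Thus ${\rm Var}(t)\leq(\lambda-q)^{-2}$.
\end{enumerate}
The identity $\psi'(2+q)+(1+q)^{-2}=\psi'(1+q)$ completes the proof. The lower
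bound is attained by monochromatic emission. The upper bound is attained by
$s=xe^{-x}$ with complete Hawking evaporation. We will see in
Sect.~\ref{exact} that phase space models also obey Eq.~(\ref{Kbound}).

Since $V=K''(1)$, $\ln E^*=K'(1)$ and $K(0)=0$, Eq.~(\ref{Kbound}) with
$\lambda=5$ gives
\begin{equation}
V<0.71\,,\qquad
0.19<\ln\frac{E^*}{W/N}=\int_0^1q\,K''(q)\,dq<0.45\,.
\label{window}
\end{equation}
For the profile (\ref{profile}), $G''=G\,(Y^2/L^2-1)/(L+\eta Y)^2$, whose
modulus is below $1.1/L^2$. The error in Eq.~(\ref{taylor}) is then less than
0.5\% of the peak at every depth for the hadronic component, and about 1\% for
the electromagnetic component. The centroid of each component is exactly
\begin{equation}
\bar X_a=X_0+D_a\ln E_a^*+{\rm const}\,.
\label{centroid}
\end{equation}
At fixed $W_a$ and $N_a$, the hadronic centroid of all these models lies in an
interval of width $0.26\,D_a<7$ g~cm$^{-2}$.

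A final explosion or a rotation of the BH has little effect on the accuracy of
Eq.~(\ref{taylor}). If evaporation is followed by a phase space decay, the law
of total variance gives $V<0.71+\frac14\ln^2(E^*_1/E^*_2)$, where $E_{1,2}^*$
refer to the two stages.

For a rotating BH, assume only that the emission is symmetric about an axis
normal to the beam. At each $\omega$, the variable $c=\cos\vartheta$ then has
$\langle c\rangle=0$ and $\langle c^2\rangle\leq1/2$. We use the elementary
inequalities
\begin{equation}
c\leq(1+c)\ln(1+c)\leq c+c^2\,,\qquad(1+c)\ln^2(1+c)\leq c^2\,.
\end{equation}
They show that the energy-weighted mean and mean square of $\ln(1+c)$ at fixed
$\omega$ both lie in $[0,1/2]$. Let $V_\omega$ be the energy-weighted variance
of $\ln\omega$. The covariance of $\ln(1+c)$ with $\ln\omega$ is at most
$\sqrt{V_\omega}/4$, and so
\begin{equation}
V\leq V_\omega+\tfrac12\sqrt{V_\omega}+\tfrac12\,.
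\end{equation}
The hadronic profile error stays below 1\% for any spin, provided that
$V_\omega\leq1/2$. For comparison, the non-rotating models above have
$V_\omega<0.46$.

Equation (\ref{centroid}) also shows where model independence ends. Since
$N_a=c_a\Delta S$, a tenfold increase of the entropy at fixed visible energy
makes the shower shallower by about 58 g~cm$^{-2}$. The larger number of quanta
and their smaller energy do not compensate, as was suggested in
Ref.~\cite{AC}. However, a translation cannot be distinguished from a change in
the unobserved $X_0$. A numerical comparison with the shifts of 2--47
g~cm$^{-2}$ found in that paper would require the mass distributions of its
runs, and has not been attempted.

\section{Analytic results: BH air showers in ground and hybrid detectors}
The muon content reveals the multiplicity with little contamination from the
rest of the model. The mean number of muons produced by a hadronic species is
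\begin{equation}
\langle N_\mu\rangle_a=C_a\,A_a\,W_a^\beta\,N_a^{1-\beta}\,,\qquad
\ln C_a=K(\beta)-\beta K(1)\,.
\label{muons}
\end{equation}
Two integrations by parts give
\begin{equation}
\ln C_a=-\int_0^1\min\{q(1-\beta),\,\beta(1-q)\}\,K''(q)\,dq\,.
\end{equation}
The kernel is nonnegative. The extreme values of $C_a$ are therefore reached by
the two spectra that saturate Eq.~(\ref{Kbound}):
\begin{equation}
\Gamma(1+\beta)\,\frac{\lambda^{1-\beta}(\lambda-1)^\beta}{\lambda-\beta}
\leq C_a\leq\frac{2^\beta}{1+\beta}\,.
\label{Cbound}
\end{equation}
For $\beta=0.9$ and $\lambda=5$ the limits are 0.959 and 0.982, which differ by
2.4\%. In contrast, a tenfold increase of the entropy raises the muon number by
26\%.

At given composition, a hybrid measurement of the energy and the mean muon
number thus determines the multiplicity within a factor 1.27, for any spectrum
and history covered by Eq.~(\ref{Kbound}). The practical limitation is hadronic
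physics, since a 10\% error in $A_a$ changes the inferred multiplicity by a
factor 2.6.

\section{Analytic results: Effect of BH parameters on arbitrary observables}
Models with equal means could still differ in their fluctuations. In this
section we bound the difference between the full probability distributions of
the data. The parametrizations of Sect.~\ref{showers} are not used.

We need three standard properties of the relative entropy
$\mathcal D(p\|p_0)=\int p\ln(p/p_0)$ \cite{Cover}. It is additive over
independent draws, it is jointly convex, and it cannot increase when the same
random map is applied to both distributions. Hadronization, shower development,
detection and data analysis together form such a map. In particular, a test
whose two error probabilities are at most $\alpha<1/2$ can exist only if
\begin{equation}
\mathcal D\geq(1-2\alpha)\ln\frac{1-\alpha}{\alpha}\,.
\label{test}
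\end{equation}
The right-hand side is 2.65 for $\alpha=5\%$.

\subsection{Thermal decay}
Consider any thermal model that obeys Eq.~(\ref{heating}) with $\lambda=n+2$.
To each of its BHs we associate a \emph{reference} BH, which evaporates
completely according to Hawking's law for $n$ extra dimensions and has the same
$s_a$ and $c_a$. The mass and boost of the reference BH are chosen to give the
same $\Delta S$ and $\Theta$. These two quantities, $X_0$ and the shower axis
may vary from event to event with any distribution common to the two samples.

Our main result is that the data of any detector satisfy
\begin{equation}
\mathcal D({\rm model}\,\|\,{\rm reference})\leq
\frac{(2e-5)\,J}{(n+2)^4}\;\mathcal N\,,\qquad
J=\max_a\int\frac{g_a''(y)^2}{g_a(y)}\,dy\,.
\label{main}
\end{equation}
Here $g_a$ is the probability density of $y=\ln(xU)$, and $\mathcal N$ is the
expected number of visible quanta produced in the whole exposure, before any
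trigger. The constant $J$ does not depend on the temperature history.

The idea is that mixtures whose mixing variables have equal means differ only
at second order, as in the moment matching method of statistics \cite{WuYang}.
The proof has three steps.

\emph{Step 1.} For the reference BH, $t$ is replaced by $t_0=\xi-1/\lambda$. By
Eq.~(\ref{product}), both $t$ and $t_0-t$ are nondecreasing functions of $\xi$
with zero mean. For any convex function $\Phi$,
\begin{equation}
\langle\Phi(t_0)\rangle-\langle\Phi(t)\rangle\geq
\langle\Phi'(t)\,(t_0-t)\rangle\geq0\,,
\label{convex}
\end{equation}
because two nondecreasing functions of one variable have nonnegative
covariance. (This is the known relation between dispersive and convex ordering
\cite{Shaked}.) Define
\begin{equation}
k(r)=\langle(t_0-r)_+\rangle-\langle(t-r)_+\rangle\,,
\end{equation}
where $(z)_+=\max(z,0)$. Then $k''=\mu_0-\mu$, where $\mu_0$ and $\mu$ are the
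distributions of $t_0$ and $t$. Equation (\ref{convex}) gives $k\geq0$, and
Jensen's inequality gives $\langle(t-r)_+\rangle\geq(-r)_+$. Set
$\sigma=1+\lambda r$. It follows that $k=0$ for $\sigma<0$, while for
$\sigma\geq0$
\begin{equation}
0\leq k(r)\leq\frac{e^{-\sigma}-(1-\sigma)_+}{\lambda}\,,\qquad
\mu_0(r)=\lambda e^{-\sigma}\,.
\end{equation}
Therefore
\begin{equation}
\int\frac{k^2}{\mu_0}\,dr\leq\frac1{\lambda^4}
\left[1-2\int_0^1(1-\sigma)\,d\sigma+\int_0^1e^\sigma(1-\sigma)^2d\sigma\right]
=\frac{2e-5}{\lambda^4}\,.
\label{kint}
\end{equation}

\emph{Step 2.} For a given species, the densities of $\ln(E/\Theta)$ in the two
models are the convolutions $p=g*\mu$ and $p_0=g*\mu_0$. Their difference is
$p_0-p=g''*k$. The Cauchy-Schwarz inequality gives
\begin{equation}
[p_0(y)-p(y)]^2\leq p_0(y)\int\frac{g''(y-r)^2}{g(y-r)}\,
\frac{k(r)^2}{\mu_0(r)}\,dr\,.
\end{equation}
We divide by $p_0$ and integrate over $y$. With $\ln z\leq z-1$ and
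Eq.~(\ref{kint}), this yields
\begin{equation}
\mathcal D(p\|p_0)\leq\int\frac{(p-p_0)^2}{p_0}\,dy\leq
\frac{(2e-5)\,J}{\lambda^4}\,.
\label{onequantum}
\end{equation}

\emph{Step 3.} At fixed $\Delta S$ and $\Theta$, the numbers of quanta have the
same distribution in the two models. Given these numbers, the energies are
independent draws from $p$ or $p_0$. (The order of emission is not observable.)
The relative entropy of the list of quanta is thus at most the bound
(\ref{onequantum}) times the mean multiplicity. Convexity allows us to average
over the event parameters, and additivity to sum over events. The map from the
quanta to the data cannot increase the result. This proves Eq.~(\ref{main}).

The fourth power in Eq.~(\ref{main}) cannot be improved. For a model with
constant temperature, the variance of $\ln E$ is smaller than that of the
reference by exactly $\lambda^{-2}$. An ideal detector that measures every
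$E/\Theta$ estimates this variance with an error of order $\mathcal N^{-1/2}$.
It therefore separates the two models with $O(\lambda^4)$ quanta.

\subsection{Evaluation for Planck spectra \label{constant}}
The density of $u=xU$ is $P(u)=\int_u^\infty h(x)\,dx$. Hence $g=uP$ and
$d^2g/dy^2=u(P-3uh-u^2h')$. Using $\int uh\,du=1$ and $\int u^2h'\,du=-2$, we
find for each species
\begin{equation}
J=-1+\int_0^\infty\frac{(3uh+u^2h')^2}{P}\,du\,.
\label{J}
\end{equation}
This formula applies to any smooth greybody spectrum.

For Planck spectra, let $f=1/(e^x\pm1)$ and $F=1\mp f$. Let $\zeta_m$ denote
$(1-2^{1-m})\zeta(m)$ for fermions and $\zeta(m)$ for bosons. Then
$h=xf/(2\zeta_3)$, $f'=-fF$ and $F'=F(1-F)$. Integration by parts gives a
recursion for $I_j^m=\int_0^\infty x^jfF^m\,dx$:
\begin{equation}
I_j^0=j!\,\zeta_{j+1}\,,\qquad(m+1)\,I_j^{m+1}=m\,I_j^m+j\,I_{j-1}^m
\quad(j\geq m+2)\,.
\label{recursion}
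\end{equation}
Since $e^xh(x)$ is increasing, $P\geq h$. Equation (\ref{J}) then gives
\begin{equation}
J\leq-1+\frac{16I_3^0-8I_4^1+I_5^2}{2\zeta_3}
=\frac{30\zeta_5-18\zeta_4}{\zeta_3}-1\,.
\end{equation}
The right-hand side is 12.44 for fermions and 8.67 for bosons. Thus
$\mathcal D<5.5\,\mathcal N/(n+2)^4$, and by Eq.~(\ref{test}) a test with 5\%
errors requires
\begin{equation}
\mathcal N>0.48\,(n+2)^4\,.
\label{count}
\end{equation}

The superposition hypothesis can be dropped at the cost of a larger constant.
By adjusting $M_\star$ as well, the reference BH can be given the same
$\Delta S$, $\gamma$ and $\langle\ln T\rangle$ separately. Steps 1--3 then
apply with $y=\ln x$. The directions are isotropic in both models, so the bound
holds for the complete list of species and four-momenta. It therefore holds for
any hadronization and shower model that takes this list as input. Now
$g\propto x^3f$ and $g''/g=9-7xF+x^2F(2F-1)$. Equation (\ref{recursion}) gives
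\begin{equation}
J=\frac{60\zeta_6-20\zeta_5-6\zeta_4-7\zeta_3}{\zeta_3}\,,
\end{equation}
which is 30.7 for fermions and 21.1 for bosons.

\begin{table}[ht]
\begin{tabular}{|l||c|c|c|c|c|}
\hline
~Reference $n$ & 3 & 4 & 5 & 6 & 7\\
\hline
~With superposition & ~300~ & ~620~ & ~1100~ & ~1900~ & ~3100~\\
~Without superposition~ & 120 & 250 & 470 & 800 & 1200\\
\hline
\end{tabular}
\caption{Lower bounds on the number of quanta that any detector needs to
separate a thermal model from its reference with 5\% errors, for Planck
spectra.}
\label{counts}
\end{table}

The results are collected in Table~\ref{counts}. The column $n=6$ applies to a
remnant of any mass, to a limiting temperature, and to $n=7$ tested against
$n=6$. With ten visible quanta per BH, even an ideal detector needs more than
190 events. The column $n=3$ applies simultaneously to all the models of
Table~\ref{models} with $\lambda\geq5$, including those with a minimum length.

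\subsection{Non-thermal decay \label{exact}}
For phase space models the degeneracy is exact. We use the following result of
Larkoski and Melia \cite{LM}: In the rest frame of $N$ massless particles, the
Lorentz-invariant phase space measure is the product of the flat measure on the
simplex of light-cone fractions $z_i=p_i^+/\sum_jp_j^+$ and the uniform measure
on a sphere $S^{2N-3}$.

Fix the species and the total four-momentum of the visible quanta, and all
other variables of the event. By the definition of Sect.~\ref{phasespace}, the
visible quanta are then distributed with this measure. The $z_i$ are ratios of
scalar products with a null vector, and are thus Lorentz invariant. Choose the
null vector so that $p^+=E+p_z$ in the laboratory, with $z$ along the beam.
Since the quanta are collinear, $E_i=z_iW$, where $W$ is the visible energy.

The visible energy is therefore shared uniformly on the simplex, regardless of
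the variables that were fixed. Under the superposition hypothesis, \emph{all
phase space models give the same distribution of data at given $W$, species
list and geometry}. Formation losses, gravitons and remnants can act only by
changing the distribution of these quantities. Momentum conservation is exact
here, and $N$ can be as small as 2.

Each $z_i$ has density $(N-1)(1-z)^{N-2}$. At fixed $W$ and $N$,
\begin{equation}
\langle E^q\rangle=W^q\,\frac{\Gamma(1+q)\Gamma(N)}{\Gamma(N+q)}\,,\qquad
K''(q)=\psi'(1+q)-\psi'(N+q)\,.
\end{equation}
This satisfies Eq.~(\ref{Kbound}) for all $N\geq2$, as anticipated.

\section{Analytic results: Signal from $\tau$ decay}
In Ref.~\cite{AC} the $\tau$ channel was estimated to carry less than 1\% of
the shower energy. That estimate includes the c.m.\ suppression which, by
Sect.~\ref{kin}, is absent in the laboratory. In a phase space decay with one
$\tau$ and $N$ promptly showering quanta of total energy $W$, the result of
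Sect.~\ref{exact} gives
\begin{equation}
{\rm Prob}(E_\tau>\kappa W)=(1+\kappa)^{-N}\,.
\end{equation}
For $N=10$, about one $\tau$ in six carries more than 20\% of the energy of the
first bang.

Nevertheless, bright double bangs are rare in every isotropic model. Let
$\epsilon_\tau$ be the mean fraction of $E_\nu$ carried by $\tau$ leptons. Let
$v$ be the fraction of the $\tau$ energy that showers after the decay, and
$\bar v$ its energy-weighted mean. We require a $\tau$ to deposit at least
$E_{th}$ and to decay between the column depths $\Delta X_1$ and $\Delta X_2$,
measured from $X_0$ along a descending path. The probability of this event
obeys
\begin{equation}
P_{DB}\leq\frac{\epsilon_\tau\bar v}{2e}\,\frac{E_\nu}{E_{th}}\,
\ln\frac{\Delta X_2}{\Delta X_1}\,.
\label{DB}
\end{equation}

To prove this, let $\ell_1$ and $\ell_2$ be the path lengths that correspond to
the two depths. We neglect the energy loss of the $\tau$ in air. For any decay
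length $\ell_\tau$, the probability of decay in the window is
\begin{equation}
\int_{\ell_1}^{\ell_2}\frac{\ell}{\ell_\tau}\,e^{-\ell/\ell_\tau}\,
\frac{d\ell}{\ell}\leq\frac1e\ln\frac{\ell_2}{\ell_1}\leq
\frac1e\ln\frac{\Delta X_2}{\Delta X_1}\,.
\label{decay}
\end{equation}
The last step holds because the air density increases along the path.

Next, fix $\gamma$, $\omega$ and $v$. The distribution of $v$ depends only on
the $\tau$ helicity, so $v$ is independent of $U$. By Eq.~(\ref{lab}) the
deposited energy is uniform in $[0,E_m]$, with $E_m=2\gamma\omega v$. It
exceeds the threshold with probability
\begin{equation}
\left(1-\frac{E_{th}}{E_m}\right)_+\leq\frac{E_m}{4E_{th}}\,.
\label{threshold}
\end{equation}
The sum of $E_m/2$ over the $\tau$ leptons of an event has mean
$\epsilon_\tau\bar vE_\nu$. The product of Eqs.~(\ref{decay}) and
(\ref{threshold}), summed and averaged, bounds the mean number of accepted
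decays. This proves Eq.~(\ref{DB}).

The bound on the mean number is nearly attained. Take fixed $v$, a
monochromatic spectrum with $E_m=2E_{th}$, and a narrow window placed so that
$\ell/\ell_\tau$ ranges over $[1/\sqrt2,\sqrt2]$ above threshold. The result
exceeds 93\% of the bound.

The $\tau$ accounts for 4 of the 90 fermionic degrees of freedom of the SM, so
direct democratic emission gives $\epsilon_\tau\leq4/90$. For illustration we
take $\epsilon_\tau=0.05$, to allow for decays of heavy particles, and
$\bar v=0.5$ \cite{Cardoso}. Let $E_{th}=0.1\,E_\nu$. For decays in the last
quarter of the air column, the region favored in Ref.~\cite{AC}, we find
$P_{DB}<1.4\%$. For the wider window 1000--2400 g~cm$^{-2}$ we find
$P_{DB}<4.1\%$. These limits hold for every neutrino energy, BH mass and $\tau$
spectrum.

\section{Conclusions}
We derived bounds on the model dependence of BH air showers that hold for
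continuous families of models. The main one, Eq.~(\ref{main}), applies to the
full distribution of the data of any detector. Once the radiated entropy and
the mean laboratory temperature are matched, a number of quanta of order
$(n+2)^4$ is needed to detect a departure from Hawking's history within the
class (\ref{heating}). For phase space decays, nothing beyond the visible
energy and the list of quanta can be learned. The robustness seen in
simulations thus has an origin that better instruments cannot remove. We also
found the exact ranges of the mean depth and muon number at fixed multiplicity,
and a nearly optimal bound on the double bang probability.

Equation (\ref{main}) assumes independent emission without recoil. It does not
cover rotation or a final explosion following evaporation, for which we bounded
only mean observables. It also compares models with the same greybody factors,
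whereas the exact factors depend on $n$ \cite{HarrisKanti} and may carry
additional information. Finally, models that predict different distributions of
entropy and temperature can be separated through those distributions. The
entropy is the accessible quantity, and Eqs.~(\ref{muons}) and (\ref{Cbound})
show how a hybrid detector could in principle measure it.

\end{document}
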